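\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mtwo}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Wa}{W^{\mathrm{aff}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}

\title[A matrix coefficient of the 2-adic Weil representation]{The Hecke algebra of the minimal even type from a matrix coefficient of the 2-adic Weil representation}
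\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Wood's theorem that the Hecke algebra of the minimal even type of $\widetilde{\Sp}_{2n}(\Q_2)$ is isomorphic to the Iwahori-Hecke algebra of the split group $\SO_{2n+1}(\Q_2)$. The standard basis is obtained by restricting one matrix coefficient of the Weil representation to the Iwahori double cosets.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the metaplectic double cover of $\Sp_{2n}(\Q_p)$, and let $I\subset G$ be the inverse image of an Iwahori subgroup.

For odd $p$, Gan and Savin \cite{GS} attached a Hecke algebra to an $I$-stable line in the Weil representation and identified it with the Iwahori-Hecke algebra of the split group $\SO_{2n+1}$. For $p=2$, the case $n=1$ was treated by Loke and Savin \cite{LS} and the general case by Wood \cite{Wood}. Here the characteristic function $\f$ of $\Z_2^n$ is an eigenvector for a subgroup $J$ of index $2^n$ in $I$. Wood's theorem states that the resulting Hecke algebra $\HH$ has a basis $\{T_w\}$ indexed by the affine Weyl group, with $T_w$ supported on $JwJ$, and that it is presented by the braid relations of affine type $C_n$ together with
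$$(T_i-2)(T_i+1)=0\quad(0\le i<n),\qquad T_n^2=1.$$
It is therefore isomorphic to the Iwahori-Hecke algebra of $\SO_{2n+1}(\Q_2)$.

The proof in \cite{Wood} begins with the rank one case. Representatives of the $J$-double cosets are then reduced, and the unwanted ones excluded, by means of the Steinberg relations. Finally, a compact overgroup of $J$ is constructed for each simple reflection, and $T_i$ is found by decomposing an induced representation of that group. Takeda and Wood \cite{TW} extended the theorem to all dyadic fields of characteristic zero, and to the odd Weil representation, by replacing the line $\C\f$ with a representation $U$ of $I$. Their proof also decomposes induced representations. It relies on the types computed by Savin and Wood \cite{SW}, on the irreducibility of $U$ (see \cite[Proposition 7.3]{Tak}), and on a bound of one dimension for each $I$-double coset.

The present proof starts from a formula for the basis:
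$$T_w=\text{the restriction to $IwI$ of the matrix coefficient }c(g)=\ip{\f}{g\f}.$$
These functions visibly belong to $\HH$, and they need no normalization. The theorem then takes two steps, each an application of Parseval's formula.
\begin{enumerate}[ \mbox{ } 1.]
\item Because $z^2\equiv z$ modulo 2, the Heisenberg operators which preserve $U$ act on it as transvections in $I$. The orthogonality relation for the Heisenberg group thus becomes an identity on $G$, and this identity determines the support of $\HH$.
\item An $I$-coset contributes to a convolution through the orthogonal projection of $\f$ on a translate of $U$. For $i<n$ the projection is always $\f$, so $T_i$ multiplies as it does for the linear group. For $i=n$ one of the two projections vanishes, and the parameter drops from 2 to 1.
\end{enumerate}
There is no separate rank one case, no list of $J$-double cosets, and no use of Steinberg relations or induced representations. The results assumed are the existence of the Weil representation, the theory of Iwahori and Matsumoto for linear groups, and basic properties of Coxeter groups.

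Several ingredients have precedents. The type $(J,\C\f)$ and the final comparison of presentations are taken from \cite{Wood}; see also \cite{GS}. The space $U$ is, up to normalization, the one in \cite{SW,TW}. The advantage of the Iwahori subgroup for bounding supports is also exploited by Karasiewicz and Takeda \cite{KT} for simply-laced groups. Matrix coefficients of the Weil representation, restricted to a compact subgroup, are the idempotents of Hiraga and Ikeda \cite{HI} and of Su \cite{Su}. The mixing of symplectic and Heisenberg operators is a known feature of characteristic 2, cf.\ \cite{GHa}, and expansion in Heisenberg operators is Howe's method for computing intertwining numbers, cf.\ \cite[Appendix A]{GHo}. What is added here is the formula for $T_w$ and the two steps above.

Section 1 sets up notation and states the classical results that are used. In Section 2, the type is constructed, the theorem is proved for all $n\geq1$, and Wood's corollary on Plancherel measures is deduced.

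\section{Preliminaries}

\subsection{Symplectic Groups}

Let $\W=\Q_2^n\times\Q_2^n$, with standard bases $e_1,\dots,e_n$ and $f_1,\dots,f_n$ of the two factors and with symplectic form
$$Q\big((x,y),(x',y')\big)=x\cdot y'-y\cdot x'.$$
Put $\ul G=\Sp(\W)$. For a symmetric matrix $b$, let $\ul x(b)\in\ul G$ be the map $(x,y)\mapsto(x+by,y)$. The standard Borel subgroup $B$ of $\Sp_{2n}(\F_2)$ consists of the products
\begin{equation}\label{borel}
\mtwo{1}{b}{0}{1}\mtwo{a}{0}{0}{{}^ta^{-1}},\qquad b\text{ symmetric, }a\text{ upper unitriangular},
\end{equation}
and the Iwahori subgroup $\ul I$ is its inverse image in $\Sp_{2n}(\Z_2)$.

The affine Weyl group $\Wa$ is the group of monomial matrices in $\ul G$ modulo the diagonal matrices with unit entries. It is a Coxeter group, with length function $\ell$, whose generators $s_0,\dots,s_n$ are represented by
\begin{align*}
\ul w_0&:\ e_1\mapsto-2f_1,\quad f_1\mapsto e_1/2;\\
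\ul w_i&:\ e_i\leftrightarrow e_{i+1},\quad f_i\leftrightarrow f_{i+1}\qquad(0<i<n);\\
\ul w_n&:\ e_n\mapsto-f_n,\quad f_n\mapsto e_n,
\end{align*}
the other basis vectors being fixed. The diagram is of affine type $C_n$. For $n\ge2$ it is the chain $s_0,\dots,s_n$ with a double bond at each end, and for $n=1$ there is no braid relation.

Two properties of Coxeter groups will be used \cite[Theorem 3.3.1 and Proposition 1.4.7]{BB}. Any two reduced words for an element are related by braid relations, and a nonreduced word can be shortened, without changing its product, by deleting two letters.

\subsection{Iwahori-Hecke Algebras}\label{IM}

The following facts are from \cite[\S\S2--3]{IM}. The group $\ul G$ is the disjoint union of the double cosets $\ul Iw\ul I$ for $w\in\Wa$, and
\begin{equation}\label{twocosets}
\ul Is_n\ul I=\ul w_n\ul I\ \sqcup\ \ul x(E_{nn})\ul w_n\ul I.
\end{equation}
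If $\one_w$ is the characteristic function of $\ul Iw\ul I$, then
\begin{equation}\label{linear}
\sum_{h\in\ul Is_i\ul I/\ul I}\one_w(h^{-1}g)=
\begin{cases}
\one_{s_iw}(g)&\text{if }\ell(s_iw)>\ell(w),\\
\one_w(g)+2\cdot\one_{s_iw}(g)&\text{otherwise.}
\end{cases}
\end{equation}

The extended affine Weyl group of the split group $\SO_{2n+1}(\Q_2)$ is
$$W'=\langle r_0,\dots,r_n\rangle\rtimes\langle\tau\rangle,$$
where the first factor is a Coxeter group of affine type $B_n$. The generators $r_1,\dots,r_n$ form a chain whose last bond is double. The involution $\tau$ has length 0, exchanges $r_0$ and $r_1$ by conjugation, and commutes with the other $r_i$. The product $r_0r_1$ has order 2 if $n\geq2$ and infinite order if $n=1$.

The Iwahori-Hecke algebra $\HH'$ of $\SO_{2n+1}(\Q_2)$ has as a basis the characteristic functions $t_w$ of the Iwahori double cosets, for $w\in W'$, and $t_wt_{w'}=t_{ww'}$ whenever the lengths add. Write $t_i$ for $t_{r_i}$ and $\tau$ for $t_\tau$. Then $\HH'$ is presented by the braid relations among $t_0,\dots,t_n$ together with
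$$(t_i-2)(t_i+1)=0,\qquad\tau^2=1,\qquad\tau t_1\tau=t_0,\qquad\tau t_j=t_j\tau\quad(j\geq2).$$

\subsection{Weil Representation}

Let $\psi$ be an additive character of $\Q_2$ of conductor 1. Its kernel is $2\Z_2$, and $\psi(t)=(-1)^t$ for $t\in\Z_2$. Let $V$ be the space of locally constant, compactly supported functions on $\Q_2^n$. It is given the $L^2$ inner product, linear in the first variable, with $\vol(\Z_2^n)=1$. The Heisenberg operators
$$\rho(x,y)\phi(z)=\psi\big(-x\cdot(y+2z)\big)\phi(z+y)$$
are unitary and satisfy
\begin{equation}\label{commutator}
\rho(u)\rho(v)=\psi\big(2Q(u,v)\big)\rho(v)\rho(u).
\end{equation}
Directly from the definition, for $t\in\Q_2^\times$,
\begin{equation}\label{box}
\begin{aligned}
\rho(te_i)\phi=\phi&\iff\phi\text{ is supported where }z_i\in t^{-1}\Z_2,\\
\rho(tf_i)\phi=\phi&\iff\phi\text{ is invariant under translation of $z_i$ by }t\Z_2.
\end{aligned}
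\end{equation}

The metaplectic double cover $G$ of $\ul G$ acts unitarily on $V$ by the Weil representation, written $\phi\mapsto g\phi$; cf.\ \cite{Weil}, \cite[Chapter 2]{MVW}. Only two of its properties are needed. First,
$$g\rho(v)g^{-1}=\rho(gv),$$
where $G$ acts on $\W$ through $\ul G$. Second, $\ul x(b)$ has a lift $x(b)$ which acts by
$$x(b)\phi(z)=\psi(z\cdot bz)\phi(z).$$

Let $I$ be the inverse image of $\ul I$ in $G$, and let $w_i$ be a lift of $\ul w_i$. The functions $\one_w$ will be regarded as functions on $G$. An element of $\Wa$ and a fixed representative of it in $G$ will be denoted by the same letter.

The following orthogonality relation, known as Moyal's identity, is classical.

\begin{prop}\label{moyal}
Let $dv$ be the Haar measure on $\W$ with $\vol(2\Z_2^{2n})=1$. For $\phi_1,\dots,\phi_4\in V$,
$$\ip{\phi_1}{\phi_4}\ip{\phi_3}{\phi_2}=\int_\W\ip{\phi_1}{\rho(v/2)\phi_2}\,\ip{\rho(v/2)\phi_3}{\phi_4}\,dv.$$
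\end{prop}

\begin{proof}
Write $v/2=(x,y)$, so that $dv=dx\,dy$. The first factor of the integrand is
$$\psi(x\cdot y)\int\phi_1(z)\overline{\phi_2(z+y)}\,\psi(2x\cdot z)\,dz,$$
and the second is the complex conjugate of the same expression for $\phi_4,\phi_3$. By Parseval's formula in $x$, the integral equals
$$\iint\phi_1(z)\overline{\phi_4(z)}\,\phi_3(z+y)\overline{\phi_2(z+y)}\,dz\,dy,$$
which is the left side.
\end{proof}

\section{The Minimal Even Type and Its Hecke Algebra}

\subsection{Minimal Type}

Put $q(x,y)=x\cdot y$. Let $B'\subset B$ be the subgroup preserving $q$ modulo 2; it consists of the products \eqref{borel} in which $b$ has zero diagonal. As in \cite{Wood}, let $J$ be the inverse image of $B'$ in $I$, and let $\f\in V$ be the characteristic function of $\Z_2^n$.

Consider the lattice
$$\Lambda=\Z_2^n\times2\Z_2^n=\{v\in\W:Q(\Lambda,v)\subset2\Z_2\},$$
and let $U$ be the space of vectors fixed by $\rho(\Lambda)$. By \eqref{box}, $U$ is the space of functions on $\Z_2^n/2\Z_2^n$. For $g\in G$, the translate $gU$ is the space of vectors fixed by $\rho(g\Lambda)$. The group $I$ and the elements $w_0,\dots,w_{n-1}$ preserve $\Lambda$, so they preserve $U$.

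\begin{prop}\label{type}
The vector $\f$ has the following properties.
\begin{enumerate}[ \mbox{ } 1.]
\item The line $\C\f$ is stable under $J$ and under $w_n$.
\item As $k$ runs over representatives of $I/J$, the vectors $k\f$ form an orthonormal basis of $U$.
\item $\ip{\f}{w\f}\neq0$ for all $w\in\Wa$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in\Z_2^{2n}$ one has $\rho(v)\f=(-1)^{q(v)}\f$. If $g\in J$ or $g=w_n$, then $g$ preserves $\Z_2^{2n}$ and $q$ modulo 2, so $g\f$ is fixed by all $\rho(e_i)$ and $\rho(f_i)$. By \eqref{box}, it is a multiple of $\f$.

The cosets in $I/J$ are represented by the $x(d)$, where $d$ is diagonal with entries $d_i\in\{0,1\}$. The functions $x(d)\f=(-1)^{\sum d_iz_i}\f$ are the characters of $\Z_2^n/2\Z_2^n$. Other representatives change them by scalars of modulus 1, and the second part follows.

Since $w$ is monomial and symplectic, there are $a_i\in\Q_2^\times$ such that $w\f$ is fixed by all $\rho(a_i^{-1}e_i)$ and $\rho(a_if_i)$. By \eqref{box}, it is a nonzero multiple of the characteristic function of $\prod a_i\Z_2$, which is not orthogonal to $\f$.
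\end{proof}

Define the character $\chi$ of $J$ by $j\f=\bar\chi(j)\f$. The Hecke algebra $\HH$ of this type consists of the compactly supported functions $F$ on $G$ such that
\begin{equation}\label{equivariance}
F(jgj')=\chi(j)F(g)\chi(j')\qquad(j,j'\in J),
\end{equation}
under convolution with $\vol(J)=1$. The matrix coefficient
$$c(g)=\ip{\f}{g\f}$$
satisfies \eqref{equivariance}, so the pointwise products
$$T_w=c\,\one_w\qquad(w\in\Wa)$$
lie in $\HH$. Write $T_i$ for $T_{s_i}$. By the second part of Proposition \ref{type},
\begin{equation}\label{conI}
c=\chi\text{ on }J\qquad\text{and}\qquad c=0\text{ on }I\smallsetminus J.
\end{equation}
In particular, $T_w$ is the identity of $\HH$ when $w$ is trivial.

\subsection{Transvections and Support}

\begin{lemma}\label{transvection}
For each $v\in\W$, the transvection $\ul\sigma_v:u\mapsto u+Q(v,u)v$ has a lift $\sigma_v\in G$ such that the following hold for every $g\in G$.
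\begin{enumerate}[ \mbox{ } 1.]
\item If $v\in g\Lambda$, then $\rho(v/2)=\sigma_v$ on $gU$, and $g^{-1}\sigma_vg\in I$.
\item If $v\notin g\Lambda$, then $\rho(v/2)gU$ is orthogonal to $gU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sigma_0=1$ and $\sigma_{e_1}=x(E_{11})$. A function $\phi$ fixed by $\rho(e_1)$ is supported where $z_1\in\Z_2$. There $z_1^2\equiv-z_1$ modulo 2, so
$$\sigma_{e_1}\phi=\psi(z_1^2)\phi=\psi(-z_1)\phi=\rho(e_1/2)\phi.$$
Any other $v$ is of the form $he_1$ with $h\in G$; take $\sigma_v=h\sigma_{e_1}h^{-1}$. Then $\sigma_v$ and $\rho(v/2)$ agree on all vectors fixed by $\rho(v)$, and hence on $gU$ if $v\in g\Lambda$. In that case, write $g^{-1}v=(x,y)\in\Lambda$. The element $g^{-1}\sigma_vg$ lifts $\ul\sigma_{(x,y)}$, which is integral and congruent modulo 2 to $\ul\sigma_{(x,0)}=\ul x(x\,{}^tx)$. So it lies in $I$.

If $v\notin g\Lambda$, choose $u\in g\Lambda$ with $Q(u,v)\notin2\Z_2$. The unitary operator $\rho(u)$ is trivial on $gU$, and by \eqref{commutator} it acts on $\rho(v/2)gU$ by the scalar $\psi(Q(u,v))\neq1$.
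\end{proof}

\begin{prop}\label{support}
The $T_w$ form a basis of $\HH$, and the support of $T_w$ is $JwJ$.
\end{prop}

\begin{proof}
Let $g\in G$ and $k,k'\in I$. Apply Proposition \ref{moyal} to the vectors $\phi_1=k^{-1}\f$, $\phi_2=\f$ of $U$ and the vectors $\phi_3=g\f$, $\phi_4=gk'\f$ of $gU$. By Lemma \ref{transvection}, applied to $1$ and to $g$, only $v\in\Lambda\cap g\Lambda$ contributes, and for such $v$ the operator $\rho(v/2)$ may be replaced by $\sigma_v$ in both factors. Hence,
\begin{equation}\label{key}
c(kgk')\,\overline{c(g)}=\int_{\Lambda\cap g\Lambda}c(j_v)\,c(j'_v)\,dv,
\end{equation}
where
$$j_v=k\sigma_v\in I,\qquad j'_v=g^{-1}\sigma_v^{-1}gk'\in I,\qquad j_v\,g\,j'_v=kgk'.$$
By \eqref{conI}, the integrand is $\chi(j_v)\chi(j_v')$ if both $j_v$ and $j'_v$ lie in $J$, and it is 0 otherwise.

Suppose now that $F\in\HH$ and $F(g)\neq0$. First take $k=k'=1$. Whenever $j_v,j'_v\in J$, the equation $F(g)=F(j_vgj'_v)$ forces $\chi(j_v)\chi(j'_v)=1$, so the integrand takes only the values 0 and 1. It equals 1 near $v=0$, because $\ul\sigma_v\to1$ and $J$ is the inverse image of an open subgroup of $\ul G$. Therefore $c(g)\neq0$.

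Next choose $k,k'$ so that $kgk'=w\in\Wa$. Since $c(w)\ne0$ by Proposition \ref{type}, the left side of \eqref{key} is nonzero. So $j_v,j'_v\in J$ for some $v$, and $g\in JwJ$.

Thus an element of $\HH$ is supported on $J\Wa J$ and is determined by its values on $\Wa$, of which finitely many are nonzero. As $T_w$ is nonzero at $w$ and zero on the rest of $\Wa$, the proposition follows.
\end{proof}

\subsection{Hecke Algebra}

\begin{prop}\label{table}
For all $w\in\Wa$, one has $T_nT_w=T_{s_nw}$ and, for $i<n$,
$$T_iT_w=
\begin{cases}
T_{s_iw}&\text{if }\ell(s_iw)>\ell(w),\\
T_w+2T_{s_iw}&\text{otherwise.}
\end{cases}$$
\end{prop}

\begin{proof}
For $h\in G$, let $P_h$ be the orthogonal projection on $hU$. The vectors $hk\f$, for $k\in I/J$, are an orthonormal basis of $hU$, so
$$\sum_{k\in I/J}c(hk)\,c\big((hk)^{-1}g\big)=\sum_{k\in I/J}\ip{\f}{hk\f}\ip{hk\f}{g\f}=\ip{P_h\f}{g\f}.$$
Computing the convolution one $I$-coset at a time therefore gives
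\begin{equation}\label{product}
(T_iT_w)(g)=\sum_{h\in Is_iI/I}\one_w(h^{-1}g)\,\ip{P_h\f}{g\f}.
\end{equation}

If $i<n$, every $h$ in this sum preserves $U$, so $P_h\f=\f$. Then \eqref{product} is $c(g)$ times the sum in \eqref{linear}, as required.

If $i=n$, the two terms are $h=w_n$ and $h=x(E_{nn})w_n$, by \eqref{twocosets}. For the first, $\f\in\C w_n\f\subset w_nU$, so $P_h\f=\f$. For the second, note that $\rho(f_n)$ is trivial on $w_nU$, since $f_n\in w_n\Lambda$, while it negates $x(E_{nn})^{-1}\f=(-1)^{z_n}\f$. This vector is thus orthogonal to $w_nU$, so $P_h\f=0$. Hence,
$$(T_nT_w)(g)=c(g)\,\one_w(w_n^{-1}g).$$
This element of $\HH$ agrees with $T_{s_nw}$ on $\Wa$, and so equals it by Proposition \ref{support}.
\end{proof}

Wood's theorem now follows.

\begin{theorem}\label{main}
For every $n\geq1$, the algebra $\HH$ has support $J\Wa J$ and basis $\{T_w:w\in\Wa\}$, where $T_w$ has support $JwJ$ and equals $T_{i_1}\cdots T_{i_m}$ for any reduced word $w=s_{i_1}\cdots s_{i_m}$. A presentation of $\HH$ is given by the generators $T_0,\dots,T_n$, the braid relations of affine type $C_n$, and the quadratic relations
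$$(T_i-2)(T_i+1)=0\quad(0\le i<n),\qquad T_n^2=1.$$
The assignment
$$\tau\mapsto T_n,\qquad t_i\mapsto T_{n-i}\quad(1\le i\le n)$$
is an isomorphism from the Iwahori-Hecke algebra $\HH'$ of $\SO_{2n+1}(\Q_2)$ onto $\HH$.
\end{theorem}

\begin{proof}
The support and the basis are given by Proposition \ref{support}. The formula for reduced words, and with it the braid relations, follows from Proposition \ref{table} by induction on the length. The quadratic relations are the case $w=s_i$ of that proposition.

Let $\mathcal A$ be the abstract algebra with these generators and relations. In $\mathcal A$, the product along a reduced word for $w$ depends only on $w$. The span of these products contains 1 and, by the quadratic relations, is stable under left multiplication by the generators; so it is all of $\mathcal A$. The natural map $\mathcal A\to\HH$ takes this spanning family to the basis $\{T_w\}$, and is therefore an isomorphism.

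Finally, eliminate $t_0=\tau t_1\tau$ from the presentation of $\HH'$ in Section \ref{IM}. The relation $t_0t_1=t_1t_0$, present when $n\geq2$, becomes $\tau t_1\tau t_1=t_1\tau t_1\tau$. Every other relation involving $t_0$ is the conjugate by $\tau$ of the same relation for $t_1$, and may be dropped. What remains is the presentation of $\mathcal A$, with $\tau,t_1,\dots,t_n$ in place of $T_n,T_{n-1},\dots,T_0$.
\end{proof}

\begin{corollary}
Give volume 1 to $J$ and to the Iwahori subgroup of $\SO_{2n+1}(\Q_2)$. The isomorphism of Theorem \ref{main} preserves the trace $\tr(F)=F(1)$ and the involution $F^\ast(g)=\overline{F(g^{-1})}$. Consequently, it identifies the Plancherel measures of $\HH'$ and $\HH$.
\end{corollary}

\begin{proof}
The same elimination identifies $W'$ with $\Wa$ by $\tau\mapsto s_n$ and $r_i\mapsto s_{n-i}$ for $i\geq1$. The length of $w$ in $W'$ is the least number of letters other than $\tau$ in a word for $w$ in $\tau,r_1,\dots,r_n$. Among the words attaining this number, choose a shortest one. By the deletion property, it is reduced in $\Wa$. The product along this word is then $t_w$ in $\HH'$ and $T_w$ in $\HH$, so $t_w\mapsto T_w$.

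Since $c(1)=1$ and $\overline{c(g^{-1})}=c(g)$, the trace of $T_w$ is 1 for trivial $w$ and 0 otherwise, and $T_w^\ast=T_{w^{-1}}$. The same is true of the characteristic functions $t_w$, so the trace and the involution are preserved. These two operations determine the Plancherel measure \cite[\S3.2]{BHK}.
\end{proof}

It may be noted that the $T_w$ are exactly the basis elements of \cite{Wood}. The generators there are normalized by their eigenvalues on $\f$, which are 2 for $i<n$ and 1 for $i=n$. The proof of Proposition \ref{table} gives the same eigenvalues, since
$$\int_GT_i(g)\,g\f\,dg=\sum_{h\in Is_iI/I}P_h\f.$$

\end{document}
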